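\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Haus}{\mathcal{H}^{n-1}}
\newcommand{\Leb}{\mathcal{L}^{n}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Gen}{\mathcal{G}}
\newcommand{\Jj}{\mathfrak{J}}
\newcommand{\de}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}
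\DeclareMathOperator{\dist}{dist}

\title[The prescribed mean curvature measure equation]{The prescribed mean curvature measure equation up to the extremal case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the non-parametric prescribed mean curvature equation on an arbitrary bounded open set, with an arbitrary signed Radon measure $\mu$ as datum. If infinite vertical walls are allowed, the equation is solvable exactly when $\mu$ is the divergence of a field of length less than one almost everywhere. We give an equivalent condition in terms of the sets that saturate the perimeter bound. Under Giusti's strict inequality there is a solution without walls, also in the extremal case. For every non-extremal measure there is a locally bounded $BV$ solution, with no admissibility assumption. For finite measures on Lipschitz domains, we characterize the data for which the Dirichlet problem has a nonempty compact set of solutions, and those for which it has a $BV$ solution. Examples show that neither walls nor infinite area can be avoided in general.
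\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout the paper, $\Omega$ is a nonempty bounded open subset of $\R^n$ and $\mu=\mu^+-\mu^-$ is a signed Radon measure on $\Omega$, whose total variation is only assumed to be locally finite. We ask for which $\mu$ one can solve the \emph{prescribed mean curvature measure equation}
\begin{equation}\tag{PMCM}\label{PMCM}
\dv\left(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\right)=\mu\quad\text{in }\Omega .
\end{equation}
Leonardi and Comi \cite{LC} posed this question, gave the equation a weak formulation in $BV$, and solved it for a class of non-extremal measures. Here we treat all measures that satisfy the necessary perimeter bound, including the extremal ones.

\subsection{Context and literature review}
A solution of \eqref{PMCM} provides an element of
\[
K_\mu:=\{F\in L^\infty(\Omega;\R^n):\ |F|\le1,\ \dv F=\mu\}.
\]
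This set is nonempty if and only if
\begin{equation}\label{NC}
|\mu(A)|\le P(A)\qquad\text{for all smooth open sets }A\Subset\Omega,
\end{equation}
where $P$ is the perimeter in $\R^n$. The measure is called \emph{non-extremal} if \eqref{NC} holds with $L\,P(A)$ on the right, for some $L<1$.

For $\mu=H\Leb$, the non-extremal case goes back to Giaquinta \cite{Gia}. Giusti \cite{Giu} proved that, if $H$ is Lipschitz and $\Omega$ is connected and sufficiently regular, a classical solution exists if and only if
\begin{equation}\label{Giusti}
\Big|\int_EH\,dx\Big|<P(E)\qquad\text{for all }E\subset\Omega\text{ with }0<|E|<|\Omega|.
\end{equation}
Equality is allowed for $E=\Omega$; this is the \emph{extremal case}. Leonardi and Saracco \cite{LS} extended the theorem to weakly regular domains.

Nonnegative measures were considered by Ziemer \cite{Zie} and by Dai, Trudinger and Wang \cite{DTW}. The existence theorem of \cite{LC} allows signed measures on Lipschitz domains. It requires $\mu$ to be finite, non-extremal and \emph{admissible}, which means $|\mu|\in BV(\Omega)^*$, and to split into three parts of a special form. Schmidt \cite{Sch} developed a parametric theory at the same time. Ficola and Schmidt \cite{FS1,FS2} then removed the structural assumption, for a large class of integrands with linear growth. For finite admissible measures on Lipschitz domains, they proved lower semicontinuity under \eqref{NC} and existence of minimizers in the non-extremal case. They also showed that $BV$ minimizers can fail to exist when the constant equals $1$. Duality in this setting is studied in Ficola's thesis \cite{Fic}.

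Two restrictions remain in this theory. The first is admissibility, which does not follow from non-extremality because of cancellations between $\mu^+$ and $\mu^-$; see \cite[Proposition 5.1]{PT} and \cite[Remark 4.12]{CL}. The second is non-extremality itself. The extremal case is left open in \cite{LC}, and we know of no version of Giusti's theorem for measure data.

\subsection{Description of the main results}
Let $u^+\ge u^-$ be the approximate upper and lower limits of $u$. For a Borel function $\lambda:\Omega\to[0,1]$ and $F\in K_\mu$, set $u^\lambda=\lambda u^++(1-\lambda)u^-$ and
\[
(F,Du)_\lambda:=\dv(uF)-u^\lambda\mu .
\]
This is the $\lambda$-pairing of \cite{CDM}, a variant of Anzellotti's pairing \cite{Anz}. The following notion comes from \cite{LC} and builds on \cite{SS}; we state it locally.

\begin{definition}\label{def:weak}
A function $u\in BV_\loc(\Omega)$ is a \emph{weak solution} of \eqref{PMCM} with field $T\in K_\mu$ if, for some $\lambda$, one has $u^\lambda\in L^1_\loc(\Omega;|\mu|)$ and
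\[
(T,Du)_\lambda=\sqrt{1+|Du|^2}-\sqrt{1-|T|^2}\,\Leb .
\]
\end{definition}

This class is too small when the constant in \eqref{NC} equals $1$. We enlarge it in the spirit of Miranda's generalized solutions \cite{Mir}. Let $\tau_k(t)=\max\{-k,\min\{t,k\}\}$, and let $\Gen(\Omega)$ be the set of measurable $u:\Omega\to[-\infty,+\infty]$ such that $\tau_ku\in BV_\loc(\Omega)$ for all $k\in\N$. The approximate gradient $\nabla u$ is then defined a.e.\ on $\{|u|<\infty\}$. As in \cite{LC}, we take a Hahn decomposition $\Omega=\Omega_+\cup\Omega_-$ of $\mu$ and use $\lambda_\mu=\chi_{\Omega_-}$. We abbreviate $u^\mu=u^{\lambda_\mu}$ and $(F,Du)=(F,Du)_{\lambda_\mu}$.

\begin{definition}\label{def:gen}
A function $u\in\Gen(\Omega)$ is a \emph{generalized solution} with field $T\in K_\mu$ if
\[
T=\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\ \text{ a.e.\ on }\{|u|<\infty\},\qquad (T,D\tau_ku)^s=|D^s\tau_ku|\ \text{ for all }k\in\N .
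\]
It is a \emph{finite solution} if $|u|<\infty$ a.e. A countable family $(u_i)$ in $\Gen(\Omega)$ is \emph{stacked} if, whenever $i\ne l$, up to exchanging $i$ and $l$ one has $u_l=+\infty$ a.e.\ on $\{u_i>-\infty\}$. A \emph{layered solution} is a stacked family of generalized solutions, all with the same field, such that the sets $\{|u_i|<\infty\}$ partition $\Omega$ up to a null set.
\end{definition}

Thus a layered solution is a graph over $\Omega$ whose pieces are separated by infinite vertical walls, and a finite solution is the case of a single layer. Weak solutions are finite solutions, and locally bounded finite solutions are weak solutions (Proposition \ref{prop:weak}).

Assume \eqref{NC}. We call a measurable set $E\subset\Omega$ \emph{extremal} if there are smooth open sets $A_j\Subset\Omega$ with
\begin{equation}\label{extremal}
|A_j\triangle E|\to0,\qquad P(A_j)-|\mu(A_j)|\to0 .
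\end{equation}
We say that $E$ \emph{cuts} $G$ if $|G\cap E|>0$ and $|G\setminus E|>0$. Our main result, Theorem \ref{thm:main}, makes no assumption on $\de\Omega$ or on $\mu$. It states that the following are equivalent:
\begin{enumerate}[\quad(a)]
\item \eqref{PMCM} has a layered solution;
\item $\mu=\dv F$ for some field with $|F|<1$ a.e.;
\item \eqref{NC} holds, and $\Omega$ is, up to a null set, a countable union of measurable sets that are cut by no extremal set.
\end{enumerate}

Giusti's condition corresponds to a single set in (c), and then we obtain a finite solution (Theorem \ref{thm:giusti}). For finite $\mu$ it suffices that
\begin{equation}\label{strict}
\mu^\pm(\Omega\setminus E^0)-\mu^\mp(\Omega\cap E^1)<P(E)
\end{equation}
for both choices of sign and all $E\subset\Omega$ with $0<|E|<|\Omega|$. Here $E^0$ and $E^1$ are the sets of points of density $0$ and $1$. For $\mu=H\Leb$ this is exactly \eqref{Giusti}. If $\mu$ is non-extremal, there is a weak solution in $BV(\Omega)\cap L^\infty_\loc(\Omega)$ (Theorem \ref{thm:nonextremal}). This is the existence theorem of \cite{LC} with non-extremality as the only hypothesis.

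In Section \ref{sec:dirichlet} we take $\Omega$ Lipschitz and $\mu$ finite, but not necessarily admissible. We show that the functional of \cite{LC} has a natural extension, which is lower semicontinuous under \eqref{NC} alone (Theorem \ref{thm:sci}). The set of finite solutions of the Dirichlet problem is nonempty and compact in measure if and only if \eqref{strict} holds for all $E\subset\Omega$ with $|E|>0$ (Theorem \ref{thm:wellposed}). The problem has a solution in $BV(\Omega)$ if and only if \eqref{NC} holds and the infimum of the energy with datum $s\mu$ has a finite left derivative at $s=1$ (Theorem \ref{thm:BV}).

This last criterion is less explicit than the others, and we do not give a geometric characterization of the mere existence of a finite solution. Section \ref{sec:examples} shows that two natural candidates fail: this property is not determined by the extremal sets, and it does not follow from $(1-|F|^2)^{-1/2}\in L^1(\Omega)$ for some $F\in K_\mu$.

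The proofs reverse the order followed in \cite{LC}. We first obtain the field $T$ by standard convex duality (compare \cite{ET,BS}), and then pass to the limit in the duality gap. The gap is a nonnegative measure, so no coercivity is needed, and its semicontinuity reduces to a short argument for sets (Lemma \ref{lem:sets}). Normalizing a divergent sequence by vertical translations is an idea of \cite{Giu}. Different translations on different regions appear in the planar theory of divergence lines \cite{Maz}, and formulations by truncation are used for $L^1$ data in \cite{OPS}. The step that replaces regularity theory is Lemma \ref{lem:frozen}: where the extremal sets subdivide $\Omega$ indefinitely, every field in $K_\mu$ has unit length.

\section{Preliminaries}

We refer to \cite{AFP} for $BV$ functions and sets of finite perimeter. The Lebesgue decomposition of a measure is written $\gamma=\gamma^{ac}+\gamma^s$, and the area measure is
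\[
\Ar(v):=\sqrt{1+|Dv|^2}=\sqrt{1+|\nabla v|^2}\,\Leb+|D^sv| .
\]
We use the pointwise definitions
\[
v^+(x)=\inf\{t:\ x\in\{v>t\}^0\},\qquad v^-(x)=\sup\{t:\ x\in\{v>t\}^1\}.
\]
Thus $v^\mu\mu=v^-\mu^+-v^+\mu^-$, and $(v^\lambda-v^\mu)\mu\ge0$ for every $\lambda$. A \emph{smooth set} is an open set $A\Subset\Omega$, possibly empty, with smooth boundary. On a Lipschitz boundary, a function and its trace are denoted by the same letter.

We need the following known facts; see \cite{CF}, \cite[Propositions 4.4 and 4.7]{CDM} and \cite[Section 2]{LC}.

\begin{theorem}\label{thm:known}
Let $F\in K_\mu$. Then $|\mu|$ vanishes on $\Haus$-null sets. For $v\in BV_\loc(\Omega)\cap L^\infty_\loc(\Omega)$ and any Borel $\lambda:\Omega\to[0,1]$, the pairing $(F,Dv)_\lambda$ is a Radon measure with absolutely continuous part $F\cdot\nabla v\,\Leb$, and
\[
|(F,Dv)_\lambda|\le\|F\|_{L^\infty(V)}|Dv|\quad\text{on every open set }V\subset\Omega .
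\]
If $\Omega$ is Lipschitz and $\mu$ is finite, then $F$ has an outer normal trace $[F\cdot\nu]:\de\Omega\to[-1,1]$, and
\begin{equation}\label{GG}
\int_\Omega v^\mu\,d\mu+(F,Dv)(\Omega)=\int_{\de\Omega}v\,[F\cdot\nu]\,d\Haus\qquad\text{for all }v\in BV(\Omega)\cap L^\infty(\Omega).
\end{equation}
\end{theorem}

For $F\in K_\mu$ and $v\in BV_\loc(\Omega)\cap L^\infty_\loc(\Omega)$ we define the \emph{deficit}
\[
\delta_F(v):=|Dv|-(F,Dv),\qquad \delta_F(E):=\delta_F(\chi_E).
\]
It is unchanged if a constant is added to $v$, it is positively homogeneous, and it is invariant under the symmetry $(\mu,F,v)\mapsto(-\mu,-F,-v)$. By Theorem \ref{thm:known},
\begin{equation}\label{bounds}
0\le(1-\|F\|_{L^\infty(V)})|Dv|\le\delta_F(v)\le2|Dv|\quad\text{on every open }V\subset\Omega .
\end{equation}
For $\eta\in C^1_c(\Omega)$ the definition reads
\begin{equation}\label{test}
\int\eta\,d\delta_F(v)=\int\eta\,d|Dv|+\int v\,F\cdot\nabla\eta\,dx+\int\eta\,v^\mu\,d\mu .
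\end{equation}
In particular, if $0\le\eta\le1$ and $|v|\le k$, then
\begin{equation}\label{localBV}
\int\eta\,d|Dv|\le\delta_F(v)(\Omega)+k\Big(\int|\nabla\eta|\,dx+\int\eta\,d|\mu|\Big).
\end{equation}
If $A$ is a smooth set, taking $\eta=1$ near $\overline A$ gives
\begin{equation}\label{smoothdef}
\delta_F(A)(\Omega)=P(A)+\mu^+(A)-\mu^-(\overline A)\le P(A)+\mu(A).
\end{equation}

\begin{lemma}\label{lem:deficit}
Let $F\in K_\mu$ and $v,w\in BV_\loc(\Omega)\cap L^\infty_\loc(\Omega)$. Then
\begin{enumerate}[\rm(i)]
\item $\delta_F(v)=\int_\R\delta_F(\{v>t\})\,dt$; in particular, truncating $v$ does not increase $\delta_F(v)$;
\item $(v^+-v^-)|\mu|\le2|Dv|$;
\item $\delta_F(v+w)\le\delta_F(v)+\delta_F(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The statement is local, so we may assume $0\le v\le k$. By the definition of $v^\pm$ we have $v^\pm(x)=\int_0^k\chi^\pm_{\{v>t\}}(x)\,dt$ at every $x$. Apply the coarea formula to the first term on the right of \eqref{test}, and Fubini's theorem to the other two.

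(ii) This follows from $(v^+-v^-)\mu=(F,Dv)_0-(F,Dv)_1$ and Theorem \ref{thm:known}.

(iii) Let $S$ be the set of common jump points of $v$ and $w$ at which the two functions jump upwards in opposite directions. Outside $S$ we have $(v+w)^\pm=v^\pm+w^\pm$ $\Haus$-a.e. Hence the pairing is additive there, and the inequality holds. On $S$, put $b=\min\{v^+-v^-,w^+-w^-\}$. Then $(v+w)^\pm=v^\pm+w^\pm\mp b$ and $|D(v+w)|=|Dv|+|Dw|-2b\,\Haus$ on $S$. Therefore
\[
\delta_F(v+w)-\delta_F(v)-\delta_F(w)=b\,(|\mu|-2\Haus)\quad\text{on }S,
\]
which is nonpositive by (ii).
\end{proof}

For $|a|\le1$ and $p\in\R^n$ let
\[
e(a,p):=\sqrt{1+|p|^2}-a\cdot p-\sqrt{1-|a|^2}.
\]
By the Cauchy--Schwarz inequality in $\R^{n+1}$, we have $e(a,p)\ge0$, with equality exactly when $a=p/\sqrt{1+|p|^2}$. For $u\in\Gen(\Omega)$ and $F\in K_\mu$ define the nonnegative measures
\[
\En_F^k(u):=e(F,\nabla u)\,\chi_{\{|u|<k\}}\Leb+\delta_F(\tau_ku)^s,\qquad\En_F(u):=\sup_k\En_F^k(u).
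\]
By Lemma \ref{lem:deficit}(i), $\En^k_F(u)$ increases with $k$. Note that \emph{$u$ is a generalized solution with field $F$ if and only if $\En_F(u)=0$}. If $u\in W^{1,1}(\Omega)$, then $\En_F(u)=e(F,\nabla u)\Leb$ by \eqref{bounds}.

Let $\omega^k_F(u)$ be the function equal to $\sqrt{1-|F|^2}$ on $\{|u|<k\}$ and to $1$ elsewhere. Since $\nabla\tau_ku=0$ a.e.\ on $\{|u|\ge k\}$, we have
\begin{equation}\label{Ek}
\En_F^k(u)=\Ar(\tau_ku)-(F,D\tau_ku)-\omega_F^k(u)\,\Leb .
\end{equation}
Consequently
\begin{equation}\label{levels}
\int_{-k}^k\delta_F(\{u>t\})\,dt=\delta_F(\tau_ku)\le\En_F^k(u)+\Leb .
\end{equation}

\begin{proposition}\label{prop:weak}
Every weak solution is a finite solution with the same field. Conversely, a finite solution $u\in BV_\loc(\Omega)$ with $u^\mu\in L^1_\loc(\Omega;|\mu|)$ is a weak solution, with $\lambda=\lambda_\mu$. This applies in particular to locally bounded finite solutions.
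\end{proposition}

\begin{proof}
Let $T\in K_\mu$, $u\in BV_\loc(\Omega)$ and $u^\lambda\in L^1_\loc(\Omega;|\mu|)$. Lemma \ref{lem:deficit}(ii), applied to $\tau_ku$, shows that $u^\pm\in L^1_\loc(\Omega;|\mu|)$. Letting $k\to\infty$ in \eqref{Ek}, in the sense of distributions, we get
\[
\Ar(u)-(T,Du)_\lambda-\sqrt{1-|T|^2}\,\Leb=\En_T(u)+(u^\lambda-u^\mu)\mu .
\]
Both terms on the right are nonnegative, and the second vanishes for $\lambda=\lambda_\mu$.
\end{proof}

\section{Perimeter bounds and extremal sets}

For $v\in C_c^\infty(\Omega)$, let $A_t=\{v>t\}$ if $t>0$ and $A_t=\{v<t\}$ if $t<0$. By Sard's theorem, $A_t$ is a smooth set for a.e.\ $t$. The coarea and Cavalieri formulas give
\begin{equation}\label{R}
R(v):=\int|\nabla v|\,dx+\int v\,d\mu=\int_\R\big(P(A_t)+\sign(t)\,\mu(A_t)\big)\,dt .
\end{equation}
The next lemma is well known; compare \cite{PT,CL,FS1}.

\begin{lemma}\label{lem:HB}
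For $L>0$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $|\mu(A)|\le L\,P(A)$ for all smooth sets $A$;
\item $|\int v\,d\mu|\le L\int|\nabla v|\,dx$ for all $v\in C_c^\infty(\Omega)$;
\item $\mu=\dv F$ for some field with $\|F\|_{L^\infty(\Omega)}\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formulas behind \eqref{R} show that (i) implies (ii). For the converse, take $v_i\in C_c^\infty(A)$ with $0\le v_i\le1$, $v_i\to\chi_A$ everywhere and $\int|\nabla v_i|\,dx\to P(A)$. Clearly (iii) implies (ii). Finally, if (ii) holds, the Hahn--Banach theorem extends $\nabla v\mapsto-\int v\,d\mu$ to a functional on $L^1(\Omega;\R^n)$ of norm at most $L$, which gives (iii).
\end{proof}

Assume now \eqref{NC}. Every extremal set $E$ has a \emph{sign} $\sigma\in\{\pm1\}$, possibly not unique, such that $P(A_j)+\sigma\mu(A_j)\to0$ along a subsequence in \eqref{extremal}. Choose extremal sets $E_1,E_2,\dots$, with signs $\sigma_1,\sigma_2,\dots$, that are dense among all extremal sets for the distance $|E\triangle E'|$. Put
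\begin{equation}\label{w}
w:=\sum_{m\ge1}\sigma_m3^{-m}\chi_{E_m}.
\end{equation}
Since $\sum_{l>m}3^{-l}<3^{-m}$, we have $w(x)=w(y)$ exactly when $x$ and $y$ belong to the same sets $E_m$. If an extremal set cuts $G$, then by density some $E_m$ cuts $G$. Hence $G$ is cut by no extremal set if and only if $w$ is a.e.\ constant on $G$.

\begin{definition}
The \emph{cells} of $\mu$ are the level sets $\{w=s\}$ of positive measure. We denote by $Z_\mu$ the complement in $\Omega$ of their union.
\end{definition}

Up to null sets, the cells are the maximal sets of positive measure that are cut by no extremal set, so they do not depend on the choices made. There are at most countably many cells, and $|Z_\mu\cap\{w=s\}|=0$ for every $s\in\R$.

If $\mu$ is finite, we set for measurable $E\subset\Omega$
\[
Q_\mu(E):=P(E)+\int_\Omega\chi_E^\mu\,d\mu=P(E)+\mu^+(\Omega\cap E^1)-\mu^-(\Omega\setminus E^0).
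\]
Then \eqref{strict} says that $Q_\mu(E)>0$ and $Q_{-\mu}(E)>0$. For a smooth set $A$ we have $Q_{\pm\mu}(A)\le P(A)\pm\mu(A)$. So \eqref{strict}, for all $E$ with $0<|E|<|\Omega|$, implies \eqref{NC}.

\section{Lower semicontinuity of the duality gap}

In this section $F\in K_\mu$ is fixed. Related semicontinuity results for sets are proved in \cite{Sch,FS1} by a different method, under separate conditions on $\mu^+$ and $\mu^-$.

\begin{lemma}\label{lem:sets}
Let $E_j$ be sets of locally finite perimeter in $\Omega$ with $\liminf_j\delta_F(E_j)(\Omega)<\infty$. Then a subsequence converges in measure. If $E_j\to E$ in measure, then $E$ has locally finite perimeter in $\Omega$ and
\[
\delta_F(E)(\Omega)\le\liminf_j\delta_F(E_j)(\Omega).
\]
The same holds with any open subset of $\Omega$ in place of $\Omega$.
\end{lemma}

\begin{proof}
We may assume that the lower limit is a limit. By \eqref{localBV} the perimeters are locally bounded. This gives compactness and shows that $E$ has locally finite perimeter. Along a subsequence, $|D\chi_{E_j}|\weakto\beta\ge|D\chi_E|$, and $\chi_{E_j}^\mu\weakto\theta$ weakly$^*$ in $L^\infty(\Omega;|\mu|)$, with $0\le\theta\le1$. By \eqref{test}, the nonnegative measures $\delta_F(E_j)$ converge locally weakly$^*$ to
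\[
\gamma=\beta-\dv(\chi_EF)+\theta\mu=\delta_F(E)+(\beta-|D\chi_E|)+(\theta-\chi_E^\mu)\mu .
\]
On the reduced boundary $\de^*E$, the function $\chi_E^\mu$ equals $0$ on $\Omega_+$ and $1$ on $\Omega_-$. Hence $(\theta-\chi_E^\mu)\mu\ge0$ on $\de^*E$, and so $\gamma\ge\delta_F(E)$ on $\de^*E$. Outside $\de^*E$ we have $\delta_F(E)=0$ by \eqref{bounds}, while $\gamma\ge0$. Therefore $\delta_F(E)(\Omega)\le\gamma(\Omega)\le\lim_j\delta_F(E_j)(\Omega)$. The last assertion follows by restriction.
\end{proof}

Almost everywhere convergence in $\Gen(\Omega)$ is understood in $[-\infty,+\infty]$.

\begin{theorem}\label{thm:closure}
Let $u_j\in\Gen(\Omega)$.
\begin{enumerate}[\rm(i)]
\item If $\sup_j\En_F(u_j)(\Omega)<\infty$, then a subsequence converges a.e.\ to some $u\in\Gen(\Omega)$.
\item If $u_j\to u\in\Gen(\Omega)$ a.e., then $\En_F^k(u)(V)\le\liminf_j\En_F^k(u_j)(V)$ for every $k$ and every open $V\subset\Omega$.
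\end{enumerate}
In particular, if $\En_F(u_j)(\Omega)\to0$, then a subsequence converges a.e.\ to a generalized solution with field $F$.
\end{theorem}

\begin{proof}
By \eqref{levels} and \eqref{localBV}, the sequence $(\tau_ku_j)_j$ is bounded in $BV_\loc(\Omega)$ for every $k$. A diagonal argument gives (i).

In (ii) we may assume that $V=\Omega$ and that the lower limit is a finite limit. Put $v_j=\tau_ku_j$ and $v=\tau_ku$. As before, $(v_j)$ is bounded in $BV_\loc(\Omega)$. Along a subsequence we have
\[
\Ar(v_j)\weakto\alpha\ge\Ar(v),\qquad v_j^\mu\weakto\theta\ \text{ in }L^\infty(\Omega;|\mu|),\qquad\omega_F^k(u_j)\weakto\omega\ \text{ in }L^\infty(\Omega),
\]
all in the weak$^*$ sense. Moreover $\omega\le\omega_F^k(u)$, because $\limsup_j\omega_F^k(u_j)\le\omega_F^k(u)$ a.e. By \eqref{Ek},
\[
\En_F^k(u_j)\weakto\gamma=\alpha-\dv(vF)+\theta\mu-\omega\Leb\ge\En_F^k(u)+(\theta-v^\mu)\mu .
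\]
Since $v_j\to v$ a.e., we have $\theta=v^\mu$ almost everywhere with respect to $|\mu|^{ac}$. The last term is therefore singular, and $\gamma^{ac}\ge\En_F^k(u)^{ac}$.

For the singular parts, note that $\{v_j>t\}\to\{v>t\}$ in measure for a.e.\ $t$. Let $W\Subset\Omega$ be open. By Lemma \ref{lem:deficit}(i), Lemma \ref{lem:sets}, Fatou's lemma and \eqref{levels},
\[
\delta_F(v)(W)\le\liminf_j\delta_F(v_j)(W)\le(\gamma+\Leb)(\overline W).
\]
Letting $W$ shrink to an arbitrary compact set, we find $\delta_F(v)\le\gamma+\Leb$. Thus $\gamma^s\ge\delta_F(v)^s=\En_F^k(u)^s$. We conclude that $\En_F^k(u)(\Omega)\le\gamma(\Omega)\le\lim_j\En_F^k(u_j)(\Omega)$.
\end{proof}

By the layer-cake formula and Fatou's lemma, $\int\eta\,d\delta_F(E)$ and $\int\eta\,d\En_F^k(u)$ are also lower semicontinuous, for every nonnegative $\eta\in C_c(\Omega)$.

\begin{corollary}\label{cor:Q}
If $\mu$ is finite and satisfies \eqref{NC}, then $Q_\mu$ is lower semicontinuous with respect to convergence in measure. In particular, $Q_{\sigma\mu}(E)\le0$ for every extremal set $E$ with sign $\sigma$.
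\end{corollary}

\begin{proof}
Since $P(E)\le Q_\mu(E)+|\mu|(\Omega)$, we need only consider sets of finite perimeter in $\R^n$. For $\eta\in C_c^1(\Omega)$ with $0\le\eta\le1$, formula \eqref{test} gives
\[
Q_\mu(E)=\int\eta\,d\delta_F(E)-\int_EF\cdot\nabla\eta\,dx+\int_{\R^n}(1-\eta)\,d|D\chi_E|+\int_\Omega(1-\eta)\chi_E^\mu\,d\mu .
\]
The first three terms are lower semicontinuous. The last is bounded in absolute value by $\int_\Omega(1-\eta)\,d|\mu|$, which can be made arbitrarily small. The second assertion follows from $Q_{\sigma\mu}(A_j)\le P(A_j)+\sigma\mu(A_j)$.
\end{proof}

\section{Existence of solutions via convex duality}\label{sec:existence}

\subsection{The dual problem}
Assume \eqref{NC} and fix $\phi\in W^{1,1}(\Omega)$. The choice $\phi=0$ is enough until Section \ref{sec:dirichlet}. For $v\in C_c^\infty(\Omega)$ and $F\in K_\mu$ let
\[
I_\mu(v):=\int_\Omega\sqrt{1+|\nabla(\phi+v)|^2}\,dx+\int_\Omega v\,d\mu,\qquad D(F):=\int_\Omega\Big(\sqrt{1-|F|^2}+F\cdot\nabla\phi\Big)dx .
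\]
Since $\int v\,d\mu=-\int F\cdot\nabla v\,dx$, for every constant $c$ we have
\begin{equation}\label{gap}
I_\mu(v)-D(F)=\En_F(\phi+v-c)(\Omega)\ge0 .
\end{equation}

\begin{proposition}\label{prop:dual}
The functional $D$ has a unique maximizer $T$ in $K_\mu$, and $D(T)=\inf I_\mu$.
\end{proposition}

\begin{proof}
For $p\in L^1(\Omega;\R^n)$ let
\[
\kappa(p)=\inf_{v\in C_c^\infty(\Omega)}\Big\{\int_\Omega\sqrt{1+|\nabla(\phi+v)+p|^2}\,dx+\int_\Omega v\,d\mu\Big\}.
\]
By \eqref{gap}, $\kappa(0)$ is finite. The function $\kappa$ is convex and $1$-Lipschitz, so it has a subgradient $T$ at $0$, with $|T|\le1$. For $\psi\in C_c^\infty(\Omega)$ we have $\kappa(\nabla\psi)=\kappa(0)-\int\psi\,d\mu$. Hence $-\int\psi\,d\mu\ge\int T\cdot\nabla\psi\,dx$ for all such $\psi$, that is, $\dv T=\mu$. Next, for every $q\in L^1(\Omega;\R^n)$,
\[
\int_\Omega\sqrt{1+|q|^2}\,dx\ge\kappa(q-\nabla\phi)\ge\kappa(0)+\int_\Omega T\cdot(q-\nabla\phi)\,dx .
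\]
For $0<s<1$ and $q=sT/\sqrt{1-s^2|T|^2}$ we have $\sqrt{1+|q|^2}-T\cdot q\le\sqrt{1-s^2|T|^2}$. Letting $s\to1$ gives $\kappa(0)\le D(T)$. Together with \eqref{gap}, this shows that $T$ is a maximizer and that $D(T)=\inf I_\mu$. Uniqueness follows from strict concavity.
\end{proof}

Let $(v_j)$ be a minimizing sequence for $I_\mu$. By \eqref{gap} and the inequality $R(v)\le I_\mu(v)+\|\nabla\phi\|_{L^1}$,
\begin{equation}\label{minseq}
\En_T(\phi+v_j-c_j)(\Omega)\to0\ \text{ for all constants }c_j,\qquad M:=\sup_jR(v_j)<\infty .
\end{equation}
By Theorem \ref{thm:closure}, every sequence $\phi+v_j-c_j$ has a subsequence converging to a generalized solution with field $T$. It remains to find where the limits are finite.

\subsection{Layered solutions}

\begin{lemma}\label{lem:cell}
Let $C$ be a cell, and let $c_j$ be a median of $v_j$ on $C$. If $v_j-c_j\to v$ a.e., then $|v|<\infty$ a.e.\ on $C$.
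\end{lemma}

\begin{proof}
Suppose that $|C\cap\{v=+\infty\}|=2b>0$; the case of $-\infty$ is analogous. For every $i\in\N$ choose $j=j(i)$ with $|C\cap\{v_j>c_j+i\}|\ge b$. The integrand in \eqref{R} is nonnegative by \eqref{NC}. So there is a regular value $t\in(c_j,c_j+i)\setminus\{0\}$ of $v_j$ such that the corresponding smooth set $A^{(i)}=A_t$ satisfies
\[
P(A^{(i)})+\sign(t)\,\mu(A^{(i)})\le(M+1)/i .
\]
Up to a null set, $A^{(i)}$ is $\{v_j>t\}$ or its complement in $\Omega$. Since $b\le|C\cap\{v_j>t\}|\le|C|/2$, both $C\cap A^{(i)}$ and $C\setminus A^{(i)}$ have measure at least $b$.

Along a subsequence, $\sign(t)$ is a constant $\sigma$. Then $\delta_{\sigma T}(A^{(i)})(\Omega)\to0$ by \eqref{smoothdef}, applied to $\sigma\mu$. By Lemma \ref{lem:sets}, a further subsequence converges in measure. Its limit is an extremal set that cuts $C$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:frozen}
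Every $F\in K_\mu$ satisfies $|F|=1$ a.e.\ on $Z_\mu$.
\end{lemma}

\begin{proof}
We first show that the function $w$ in \eqref{w} satisfies
\begin{equation}\label{calibrated}
\delta_F(\{w>t\})=0\quad\text{for a.e. }t .
\end{equation}
By \eqref{smoothdef} and Lemma \ref{lem:sets}, we have $\delta_F(\sigma_m\chi_{E_m})=\delta_{\sigma_mF}(E_m)=0$ for every $m$. By Lemma \ref{lem:deficit}(iii), the partial sums $w_N$ of \eqref{w} have zero deficit. By Lemma \ref{lem:deficit}(i), so do the sets $\{w_N>t\}$, for all $N$ and a.e.\ $t$. These sets converge in measure to $\{w>t\}$ for a.e.\ $t$, so \eqref{calibrated} follows from Lemma \ref{lem:sets}.

Almost every $x\in Z_\mu$ is a density point of $Z_\mu$, is a Lebesgue point of $F$, and satisfies $|\mu|(B_r(x))=O(r^n)$ as $r\to0$. Fix such a point, and write $a=F(x)$ and $B_r=B_r(x)$. For small $r$ we have $|Z_\mu\cap B_r|>\frac23|B_r|$. The function $t\mapsto|Z_\mu\cap B_r\cap\{w>t\}|$ is continuous, because the level sets of $w$ in $Z_\mu$ are null. Hence, for all $t$ in some open interval, the set $E=\{w>t\}$ satisfies
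\[
\min\{|B_r\cap E|,|B_r\setminus E|\}\ge|B_r|/4 .
\]
Choose $t$ in this interval with $\delta_F(E)=0$. The relative isoperimetric inequality gives $|D\chi_E|(B_r)\ge c_nr^{n-1}$, with $c_n>0$.

Take $\eta\in C_c^1(B_{2r})$ with $0\le\eta\le1$, $\eta=1$ on $B_r$ and $|\nabla\eta|\le2/r$. Since $|\int_Ea\cdot\nabla\eta\,dx|\le|a|\int\eta\,d|D\chi_E|$, formula \eqref{test} yields
\[
0=\int\eta\,d\delta_F(E)\ge(1-|a|)\,c_nr^{n-1}-\frac2r\int_{B_{2r}}|F-a|\,dy-|\mu|(B_{2r}).
\]
The last two terms are $o(r^{n-1})$. Therefore $|a|=1$.
\end{proof}

\begin{theorem}[Existence]\label{thm:main}
Let $\Omega$ be a bounded open set and let $\mu$ be a signed Radon measure on $\Omega$. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item \eqref{PMCM} has a layered solution;
\item $\mu=\dv F$ for some measurable field with $|F|<1$ a.e.;
\item \eqref{NC} holds and $|Z_\mu|=0$.
\end{enumerate}
More precisely, assume only \eqref{NC}. Then every generalized solution is infinite a.e.\ on $Z_\mu$. Moreover, there is a stacked family $(u_i)$ of generalized solutions with field $T$ such that the sets $\{|u_i|<\infty\}$ are unions of cells and partition $\Omega\setminus Z_\mu$, up to null sets.
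\end{theorem}

\begin{proof}
The field of a generalized solution has length less than $1$ a.e.\ where the solution is finite. This shows that (a) implies (b). By Lemma \ref{lem:frozen}, it also shows that generalized solutions are infinite a.e.\ on $Z_\mu$. Lemmas \ref{lem:HB} and \ref{lem:frozen} show that (b) implies (c). It remains to construct the family $(u_i)$, since this proves that (c) implies (a).

Enumerate the cells as $C_i$, and let $c_j^i$ be a median of $v_j$ on $C_i$. By \eqref{minseq}, Theorem \ref{thm:closure} and a diagonal argument, we may assume that for all $i$ and $l$
\[
\phi+v_j-c_j^i\to u_i\ \text{ a.e.},\qquad c_j^i-c_j^l\to d_{il}\in[-\infty,+\infty],
\]
where each $u_i$ is a generalized solution with field $T$. By Lemma \ref{lem:cell}, $u_i$ is finite a.e.\ on $C_i$. If $d_{il}$ is finite, then $u_l=u_i+d_{il}$. If $d_{il}=+\infty$, then $u_l=+\infty$ a.e.\ on $\{u_i>-\infty\}$. Finiteness of $d_{il}$ is an equivalence relation on the indices, and we keep one index from each class. The resulting family is stacked, and $\{|u_i|<\infty\}$ is, up to a null set, the union of the cells in the class of $i$.
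\end{proof}

\subsection{Finite solutions and weak solutions}
We say that $\mu$ is \emph{locally non-extremal} if every point of $\Omega$ has an open neighborhood on which $\mu$ is non-extremal. By H\"older's inequality and the isoperimetric inequality, this holds for $\mu=H\Leb$ with $H\in L^n_\loc(\Omega)$. The next proof is a De Giorgi iteration.

\begin{proposition}\label{prop:bounded}
If $\mu$ is locally non-extremal, then every finite solution is locally bounded, and hence is a weak solution.
\end{proposition}

\begin{proof}
Let $u$ be a finite solution with field $S$. By Lemma \ref{lem:HB}, every point is the center of a ball $B_r\Subset\Omega$ on which $\mu=\dv F$ with $|F|\le L<1$. For $t\in\R$ and $h>0$ let $v=\min\{(u-t)_+,h\}$. By Lemma \ref{lem:deficit}(i), $\delta_S(v)$ is absolutely continuous. Since $|\nabla u|-S\cdot\nabla u\le e(S,\nabla u)+1=1$, we get $\delta_S(v)\le\chi_{\{u>t\}}\Leb$. For nonnegative $\eta\in C_c^1(B_r)$, formulas \eqref{bounds} and \eqref{test} then give
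\[
(1-L)\int\eta\,d|Dv|\le\int\eta\,d\delta_F(v)=\int\eta\,d\delta_S(v)+\int v\,(F-S)\cdot\nabla\eta\,dx\le\int_{\{u>t\}}(\eta+2h|\nabla\eta|)\,dx .
\]

Let $h_i=2^{-i-2}r$, $r_0=r$, $r_{i+1}=r_i-h_i$, $t_{i+1}=t_i+h_i$, and $a_i=|B_{r_i}\cap\{u>t_i\}|$. Take $t=t_i$, $h=h_i$, and $\eta\in C_c^1(B_{r_i})$ with $0\le\eta\le1$, $\eta=1$ on $B_{r_{i+1}}$ and $|\nabla\eta|\le2/h_i$. Then $|D(\eta v)|(\R^n)\le7a_i/(1-L)$. The Sobolev and H\"older inequalities give
\[
h_ia_{i+1}\le\|\eta v\|_{L^1}\le C_n\,a_i^{1/n}|D(\eta v)|(\R^n).
\]
Hence $a_{i+1}\le C2^ia_i^{1+1/n}$, with $C=C(n,L,r)$. Since $u$ is finite a.e., we can choose $t_0$ so that $a_0\le C^{-n}2^{-n^2}$. By induction $a_i\le2^{-ni}a_0$, and so $u\le t_0+r/2$ a.e.\ in $B_{r/2}$. The lower bound follows by symmetry, and Proposition \ref{prop:weak} gives the last assertion.
\end{proof}

\begin{theorem}[Giusti's condition for measures]\label{thm:giusti}
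Assume \eqref{NC}, and assume that no extremal set $E$ has $0<|E|<|\Omega|$. Then \eqref{PMCM} has a finite solution. If $\mu$ is also locally non-extremal, this is a locally bounded weak solution.

For finite $\mu$, the two assumptions in the first sentence hold if \eqref{strict} holds for all $E\subset\Omega$ with $0<|E|<|\Omega|$.
\end{theorem}

\begin{proof}
The set $\Omega$ is a single cell, so Theorem \ref{thm:main} and Proposition \ref{prop:bounded} apply. For the last assertion, we have already seen that \eqref{strict} implies \eqref{NC}. By Corollary \ref{cor:Q}, it also excludes extremal sets with $0<|E|<|\Omega|$.
\end{proof}

\begin{remark}
If $\Omega$ is connected, the assumptions of Theorem \ref{thm:giusti} are necessary for the existence of a $C^1$ solution. Indeed, the field $S$ of such a solution is continuous, with $|S|<1$. An extremal set $E$ with sign $\sigma$ has $\delta_{\sigma S}(E)=0$, so $D\chi_E=0$ in $\Omega$ by \eqref{bounds}.
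\end{remark}

\begin{theorem}[Non-extremal measures]\label{thm:nonextremal}
Let $\mu$ be any non-extremal Radon measure on a bounded open set $\Omega$. Then a subsequence of $\phi+v_j$ converges in $L^1(\Omega)$ to a weak solution $u\in BV(\Omega)\cap L^\infty_\loc(\Omega)$ of \eqref{PMCM}.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:HB}, $(1-L)\int|\nabla v_j|\,dx\le R(v_j)\le M$. So the functions $v_j$, extended by zero, are bounded in $BV(\R^n)$. A subsequence of $\phi+v_j$ therefore converges in $L^1(\Omega)$ and a.e.\ to some $u\in BV(\Omega)$. By \eqref{minseq} and Theorem \ref{thm:closure}, $u$ is a finite solution. Proposition \ref{prop:bounded} concludes the proof.
\end{proof}

\section{The Dirichlet problem and the functional $\Jj_\mu$}\label{sec:dirichlet}

In this section $\Omega$ has Lipschitz boundary, $\mu$ is finite, and $\phi\in W^{1,1}(\Omega)$. The trace of $\phi$ is an arbitrary element of $L^1(\de\Omega)$. Boundary integrals are taken with respect to $\Haus$.

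Let $\Gen(\overline\Omega)$ be the set of $u\in\Gen(\Omega)$ with $\tau_ku\in BV(\Omega)$ for all $k$. Such a function has a trace with values in $[-\infty,+\infty]$, namely the limit of the traces of $\tau_ku$. If $\En_F(u)(\Omega)<\infty$ for some $F\in K_\mu$, then $u\in\Gen(\overline\Omega)$. To see this, use \eqref{levels} and \eqref{localBV} with cut-off functions $\eta_i\to1$ such that $\sup_i\|\nabla\eta_i\|_{L^1}<\infty$.

\begin{definition}
A \emph{solution of the Dirichlet problem} is a finite solution $u$ whose field $F$ satisfies $[F\cdot\nu]=\sign(\phi-u)$ $\Haus$-a.e.\ on $\de\Omega\cap\{u\ne\phi\}$.
\end{definition}

\subsection{Lower semicontinuity of $\Jj_\mu$}
Assume \eqref{NC}. For $u\in\Gen(\overline\Omega)$ and $F\in K_\mu$ set
\begin{align*}
\Jj_\mu^k[u]&:=\Ar(\tau_ku)(\Omega)+\int_{\de\Omega}|\tau_ku-\tau_k\phi|+\int_\Omega(\tau_ku)^\mu\,d\mu,\\
\Phi_F^k(u)&:=\En_F^k(u)(\Omega)+\int_{\de\Omega}|\tau_ku-\tau_k\phi|\,\big(1+\sign(u-\phi)[F\cdot\nu]\big).
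\end{align*}
The numbers $\Phi^k_F(u)$ are nonnegative and increase with $k$; we call their limit $\Phi_F(u)$. An a.e.\ finite function $u$ solves the Dirichlet problem with field $F$ exactly when $\Phi_F(u)=0$. By \eqref{Ek} and \eqref{GG},
\begin{equation}\label{Phik}
\Phi_F^k(u)=\Jj_\mu^k[u]-\int_\Omega\omega_F^k(u)\,dx-\int_{\de\Omega}\tau_k\phi\,[F\cdot\nu].
\end{equation}
Applying \eqref{GG} to $\tau_k\phi$, we see that the limit
\[
\ell_\mu:=\lim_k\int_\Omega(\tau_k\phi)^\mu\,d\mu=\int_{\de\Omega}\phi\,[F\cdot\nu]-\int_\Omega F\cdot\nabla\phi\,dx
\]
exists; it is independent of $F$. Hence, for every a.e.\ finite $u\in\Gen(\overline\Omega)$, the limit
\begin{equation}\label{J}
\Jj_\mu[u]:=\lim_k\Jj_\mu^k[u]=\Phi_F(u)+D(F)+\ell_\mu
\end{equation}
exists in $(-\infty,+\infty]$. If $\mu$ is admissible and $u\in BV(\Omega)$, dominated convergence gives
\[
\Jj_\mu[u]=\Ar(u)(\Omega)+\int_{\de\Omega}|u-\phi|+\int_\Omega u^-\,d\mu^+-\int_\Omega u^+\,d\mu^- .
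\]
Up to an additive constant, this is the functional of \cite{LC,FS2}.

\begin{theorem}[Semicontinuity]\label{thm:sci}
Assume \eqref{NC}.
\begin{enumerate}[\rm(i)]
\item For every $F\in K_\mu$, the functional $\Phi_F$ is lower semicontinuous on $\Gen(\overline\Omega)$ under a.e.\ convergence. In particular, $\Jj_\mu$ is $L^1$-lower semicontinuous on $BV(\Omega)$.
\item We have $\inf\Jj_\mu=D(T)+\ell_\mu$. The solutions of the Dirichlet problem are exactly the minimizers of $\Jj_\mu$, and all of them have the field $T$ of Proposition \ref{prop:dual}.
\item If $\mu$ is non-extremal, then $\Jj_\mu$ has a minimizer in $BV(\Omega)\cap L^\infty_\loc(\Omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) It suffices to consider $\Phi_F^k$. Write $v=\tau_ku$, and take $\eta\in C_c^1(\Omega)$ with $0\le\eta\le1$. By \eqref{Ek} and \eqref{Phik}, up to a constant $\Phi_F^k(u)$ equals
\begin{multline*}
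\int\eta\,d\En_F^k(u)-\int v\,F\cdot\nabla\eta\,dx-\int_\Omega(1-\eta)\,\omega_F^k(u)\,dx\\
+\Big(\int_\Omega(1-\eta)\,d\Ar(v)+\int_{\de\Omega}|v-\tau_k\phi|\Big)+\int_\Omega(1-\eta)\,v^\mu\,d\mu .
\end{multline*}
The first three terms are lower semicontinuous, by Theorem \ref{thm:closure}, dominated convergence and Fatou's lemma respectively. So is the bracket: up to a constant, it is the weighted area of the function obtained by extending $v$ outside $\Omega$ by a fixed $W^{1,1}$ extension of $\tau_k\phi$. The last term is at most $k\int_\Omega(1-\eta)\,d|\mu|$ in absolute value, and this can be made arbitrarily small.

(ii) By \eqref{minseq}, $\Phi_T(\phi+v_j)=\En_T(\phi+v_j)(\Omega)\to0$. So \eqref{J} gives the value of the infimum, and shows that the minimizers are the a.e.\ finite zeros of $\Phi_T$. If $u$ solves the Dirichlet problem with field $F$, then \eqref{J} gives $D(F)=\Phi_T(u)+D(T)\ge D(T)$. Hence $F=T$.

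(iii) By (i), the function $u$ of Theorem \ref{thm:nonextremal} satisfies $\Phi_T(u)=0$.
\end{proof}

\begin{remark}\label{rem:extremal}
Suppose that \eqref{NC} holds and $|\mu(\Omega)|=P(\Omega)$, and take $\phi=0$. By \eqref{GG} with $v=1$, every $F\in K_\mu$ has $[F\cdot\nu]=\sign\mu(\Omega)$. The boundary term in $\Phi^k_F$ is then independent of $F$, and \eqref{Phik} gives
\[
\En_F(u)(\Omega)+D(F)=\En_T(u)(\Omega)+D(T)\qquad\text{for all a.e.\ finite }u\in\Gen(\overline\Omega).
\]
So $F=T$ whenever the infimum of $\En_F(u)(\Omega)$ over such $u$ is zero. In particular, in the extremal case all finite solutions have the same field, hence the same approximate gradient, and their field has normal trace $\sign\mu(\Omega)$.
\end{remark}

\subsection{Necessary and sufficient conditions}
A set $\mathcal S$ of a.e.\ finite functions is \emph{bounded in measure} if $\sup_{u\in\mathcal S}|\{|u|>t\}|\to0$ as $t\to\infty$.

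\begin{theorem}\label{thm:wellposed}
Let $\mu$ be any finite measure on $\Omega$, and let $\mathcal S$ be the set of solutions of the Dirichlet problem with datum $\phi$. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item \eqref{strict} holds for all $E\subset\Omega$ with $|E|>0$;
\item $\mathcal S$ is nonempty and compact with respect to convergence in measure;
\item $\mathcal S$ is nonempty and bounded in measure.
\end{enumerate}
In particular, {\rm(b)} holds either for all $\phi$ or for none.
\end{theorem}

\begin{proof}
Each of the three conditions implies \eqref{NC}, so $T$ is defined. By \eqref{GG}, every $E\subset\Omega$ of finite perimeter satisfies
\begin{equation}\label{Qid}
Q_\mu(E)=\delta_F(E)(\Omega)+\int_{\de\Omega}\chi_E\,(1+[F\cdot\nu])\qquad\text{for all }F\in K_\mu .
\end{equation}
Clearly (b) implies (c).

Assume (a), and let $\mathcal N=\{u\in\Gen(\overline\Omega):\Phi_T(u)=0\}$. By \eqref{minseq} and Theorems \ref{thm:closure} and \ref{thm:sci}, $\mathcal N$ is nonempty and sequentially compact under a.e.\ convergence. To prove (b), it suffices to show that every $u\in\mathcal N$ is finite a.e., for then $\mathcal S=\mathcal N$.

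For a.e.\ $t$, the set $\{u>t\}$ has finite perimeter, and the trace of its characteristic function is $1$ exactly where the trace of $u$ exceeds $t$. On $\de\Omega\cap\{u>t\ge\phi\}$ we have $[T\cdot\nu]=-1$. So \eqref{Qid} and \eqref{levels} give
\[
\int_0^\infty Q_\mu(\{u>t\})\,dt\le|\Omega|+2\int_0^\infty\Haus(\de\Omega\cap\{\phi>t\})\,dt<\infty .
\]
Hence $Q_\mu(\{u>t_i\})\to0$ for some $t_i\to\infty$. By Corollary \ref{cor:Q}, $Q_\mu(\{u=+\infty\})\le0$, and (a) forces $|\{u=+\infty\}|=0$. By symmetry, $|\{u=-\infty\}|=0$.

Finally, let $u\in\mathcal S$ and suppose that (a) fails. By symmetry we may assume that $Q_\mu(E)\le0$ for some $E$ with $|E|>0$. Then $E$ has finite perimeter. By \eqref{Qid}, $\delta_T(E)=0$, and $[T\cdot\nu]=-1$ on $\de\Omega\cap\{\chi_E=1\}$. We claim that $u+c\chi_E\in\mathcal S$ for every $c\in\N$, which contradicts (c).

The approximate gradient is unchanged. Since $\tau_k(u+c\chi_E)=\tau_k(\tau_{k+c}u+c\chi_E)$, Lemma \ref{lem:deficit} gives
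\[
\delta_T(\tau_k(u+c\chi_E))\le\delta_T(\tau_{k+c}u)+c\,\delta_T(E)=\delta_T(\tau_{k+c}u),
\]
and this measure has no singular part. The trace changes only on $\de\Omega\cap\{\chi_E=1\}$. There $[T\cdot\nu]=-1$, so $u\ge\phi$, and the boundary condition also holds for $u+c$. This proves the claim.
\end{proof}

If \eqref{NC} holds, define for $0\le s\le1$
\[
m(s):=\inf_{v\in C_c^\infty(\Omega)}I_{s\mu}(v)=\max_{F\in K_{s\mu}}D(F).
\]
The function $m$ is concave, being an infimum of affine functions of $s$.

\begin{theorem}\label{thm:BV}
The Dirichlet problem has a solution in $BV(\Omega)$ if and only if \eqref{NC} holds and
\begin{equation}\label{slope}
\lim_{s\uparrow1}\frac{m(s)-m(1)}{1-s}<\infty .
\end{equation}
\end{theorem}

\begin{proof}
Let $u\in BV(\Omega)$ be a solution. Then \eqref{NC} holds. For $0<s<1$ we have $\Jj_{s\mu}=s\Jj_\mu+(1-s)\Jj_0$ on $BV(\Omega)$, and $\ell_{s\mu}=s\ell_\mu$. By Theorem \ref{thm:sci}(ii),
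\[
m(s)+s\ell_\mu\le\Jj_{s\mu}[u]=s\,(m(1)+\ell_\mu)+(1-s)\Jj_0[u].
\]
So the quotient in \eqref{slope} is at most $\Jj_0[u]-m(1)<\infty$.

Conversely, suppose that the quotient is at most $C$ along a sequence $s_j\uparrow1$. Choose $\psi_j\in C_c^\infty(\Omega)$ with $I_{s_j\mu}(\psi_j)\le m(s_j)+1-s_j$. Then
\[
s_j\big(I_\mu(\psi_j)-m(1)\big)+(1-s_j)\,I_0(\psi_j)\le(1-s_j)\big(C+m(1)+1\big).
\]
Both terms on the left are nonnegative. Thus $(\psi_j)$ is a minimizing sequence for $I_\mu$ that is bounded in $W^{1,1}_0(\Omega)$. A subsequence of $\phi+\psi_j$ converges a.e.\ to some $u\in BV(\Omega)$. By \eqref{gap} and Theorem \ref{thm:sci}(i), $\Phi_T(u)=0$.
\end{proof}

A finite solution in $BV(\Omega)$ solves the Dirichlet problem with its own trace. Hence \eqref{PMCM} has such a solution if and only if \eqref{NC} holds and \eqref{slope} holds for some $\phi$.

\section{Examples}\label{sec:examples}

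\subsection{Radial data}
Let $n\ge2$ and $\Omega=B_2$, and write $r=|x|$. Given a Lipschitz function $g:[0,2]\to[0,1]$, set
\[
F=g(r)\frac xr,\qquad\mu=\dv F=\Big(g'+\frac{n-1}{r}\,g\Big)\Leb .
\]
The measure $\mu$ is finite. Since $F$ is continuous away from the origin, \eqref{bounds} and \eqref{Qid} give
\begin{equation}\label{radQ}
Q_{\pm\mu}(E)\ge\int_{\de^*E}(1-g(|x|))\,d\Haus
\end{equation}
for all $E\subset\Omega$ of finite perimeter. Let $u$ be a finite solution with field $S$. Testing $\dv(S-F)=0$ with radial functions shows that $S\cdot x/r$ has mean value $g(r)$ on a.e.\ sphere $\de B_r$. Since $\sqrt{1+|\nabla u|^2}=(1-|S|^2)^{-1/2}$, Jensen's inequality yields
\begin{equation}\label{jensen}
\int_{B_\rho}\sqrt{1+|\nabla u|^2}\,dx\ge P(B_1)\int_0^\rho\frac{r^{n-1}}{\sqrt{1-g(r)^2}}\,dr\qquad\text{for }0<\rho<2 .
\end{equation}

\begin{example}[Infinite area]
Let $g(r)=1-(r/2)^{2n}$. By \eqref{radQ}, condition \eqref{strict} holds for all $E$ with $|E|>0$. So every Dirichlet problem has a finite solution. However, the right-hand side of \eqref{jensen} is infinite, and no finite solution belongs to $BV_\loc(\Omega)$. Thus finite solutions cannot be replaced by weak solutions in Theorem \ref{thm:wellposed} or in the first assertion of Theorem \ref{thm:giusti}.
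\end{example}

\begin{example}[Walls of finite and of infinite height]
Let $g(r)=1-|r-1|^\alpha$, with $\alpha=1$ or $\alpha=2$. In both cases $\mu$ has a bounded density and $\mu(B_1)=P(B_1)$. By \eqref{radQ} and Corollary \ref{cor:Q}, the extremal sets are exactly $\emptyset$ and $B_1$.

For $\alpha=1$, the radial function with derivative $g/\sqrt{1-g^2}$ is a bounded weak solution in $W^{1,1}(\Omega)$. For $\alpha=2$ there is no finite solution: it would belong to $BV_\loc(\Omega)$ by Proposition \ref{prop:bounded}, whereas the right-hand side of \eqref{jensen} is infinite for $\rho>1$. Theorem \ref{thm:main} provides a solution with two layers. So walls cannot be omitted from that theorem, and the extremal sets do not determine whether a finite solution exists.
\end{example}

\subsection{An integrability condition that is not sufficient}
If there is a weak solution in $BV(\Omega)$, then $(1-|F|^2)^{-1/2}\in L^1(\Omega)$ for some $F\in K_\mu$. The converse is true for the radial data above, but it fails in general.

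\begin{example}
Let $n\ge2$, $\Omega=B_2$ and $p\in\de B_1$. On $B_1$ let $u_1(x)=-\log|x-p|$. On $B_2\setminus\overline{B_1}$ let $u_2$ be the radial function that vanishes on $\de B_1$ and has derivative $g/\sqrt{1-g^2}$, where $g(r)=1-(r-1)(2-r)$. Both functions are of class $W^{1,1}$. Define $F=\nabla u_i/\sqrt{1+|\nabla u_i|^2}$ on the two regions, that is,
\[
F=\frac{p-x}{|x-p|\sqrt{1+|x-p|^2}}\ \text{ on }B_1,\qquad F=g(r)\frac xr\ \text{ on }B_2\setminus\overline{B_1}.
\]
Then $F\in BV(\Omega;\R^n)$ and $(1-|F|^2)^{-1/2}\in L^1(\Omega)$. The measure $\mu=\dv F$ is finite, and $\mu(\Omega)=P(\Omega)$. We show that there is no finite solution.

Let $a$ be the inner trace of $F\cdot x$ on $\de B_1$, so that $|a|<1$ except at $p$. The outer trace is $1$, and therefore $\mu=(1-a)\Haus\ge0$ on $\de B_1$. For a bounded $v\in BV(\Omega)$ with inner and outer traces $v_1$ and $v_2$, we obtain on $\de B_1$
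\begin{equation}\label{wall}
\delta_F(v)=\big(|v_2-v_1|-v_2+av_1+(1-a)\min\{v_1,v_2\}\big)\Haus=(1+a)(v_1-v_2)_+\,\Haus .
\end{equation}
Let $z_k$ equal $\min\{u_1,k\}$ on $B_1$ and $u_2+k$ outside. By \eqref{wall}, $\En_F(z_k)(\Omega)\le|\{u_1>k\}|\to0$. By Remark \ref{rem:extremal}, any finite solution $u$ must have field $F$.

In each of the two open regions, $|F|$ is locally bounded away from $1$. By \eqref{bounds}, $D^s\tau_ku$ vanishes there, and $\nabla u=\nabla u_i$ is locally bounded. Hence $u=u_i+c_i$ for some constants $c_1,c_2$. Since $u_1\to+\infty$ at $p$, for large $k$ the inner trace of $\tau_ku$ exceeds the outer trace near $p$. By \eqref{wall}, $\delta_F(\tau_ku)^s\ne0$, a contradiction.
\end{example}

\subsection{Non-uniqueness in dimension one}
The examples of \cite[Section 9]{LC}, which have jumps, show that compactness in Theorem \ref{thm:wellposed} cannot be improved to uniqueness. Uniqueness also fails among continuous solutions.

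\begin{example}
Let $\Omega=(0,1)$, and let $K\subset\Omega$ be a self-similar Cantor set made of two copies of itself with ratio $1/5$. Then $|K|=0$ and $\dist(\cdot,K)^{-1/2}\in L^1(\Omega)$, because $2/\sqrt5<1$. Put $T=1-\dist(\cdot,K)$ and $\mu=T'\mathcal L^1$. This measure has a bounded density, and it is non-extremal since $|T-\frac12|\le\frac12$. For a non-atomic probability measure $\theta$ on $K$, let
\[
u_\theta(x)=\int_0^x\frac{T}{\sqrt{1-T^2}}\,dt+\theta((0,x)).
\]
Since $T$ is Lipschitz and equals $1$ on $K$, we have $(T,Du_\theta)^s=T\theta=|D^su_\theta|$. So the functions $u_\theta$ are distinct continuous weak solutions with the same boundary values.

This shows that \cite[Theorem 8.1 and Corollary 8.2]{LC}, as stated in the arXiv version, need a further assumption, such as the $W^{1,1}$ regularity considered in Remark 8.3 of that paper. The reason is that the area functional is not strictly convex on Cantor parts. Those statements are not used here.
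\end{example}

\end{document}
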